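\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem*{conj1}{Conjecture 1}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\newcommand{\GF}{\mathop{\text{$G$-{\tt ZipFlag}}}\nolimits}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Vcal}{\mathcal{V}}
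\newcommand{\Vf}{\mathcal{V}_{\mathrm{flag}}}
\newcommand{\Czip}{C_{\mathrm{zip}}}
\newcommand{\Clw}{C_{\mathrm{lw}}}
\newcommand{\Ru}{R_{\mathrm{u}}}
\newcommand{\bs}{\mathbf{s}}
\DeclareMathOperator{\Sbt}{Sbt}
\DeclareMathOperator{\Ha}{Ha}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\GU}{GU}

\begin{document}

\title{The cone conjecture and divisibility of mod $p$ automorphic forms via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Goldring and Koskivirta proved their cone conjecture for $\GSp(6)$, for $\GL_4$ and for small unitary groups by a computation on each of sixty flag strata. We replace this computation by one convexity lemma, valid for all reductive groups. Each case then requires a single identity between cocharacters. The proof applies to the same class of schemes over the stack of $G$-zips, needs no restriction on $p$, and also gives the divisibility theorems. With one more lemma, it proves the conjecture for every minuscule cocharacter whose parabolic is defined over the base field.
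\end{abstract}

\section*{Introduction}

Diamond--Kassaei \cite{DK} showed that a mod $p$ Hilbert modular form is divisible by a partial Hasse invariant whenever its weight violates certain linear inequalities. From this they obtained the cone spanned by the weights of all nonzero forms. Goldring--Koskivirta \cite{GK18} found the same cone independently, and proposed a group-theoretic description of it for other Shimura varieties.

Let $G$ be a connected reductive group over $\FF_q$, where $q$ is a power of $p$, and let $\mu$ be a cocharacter over $k=\overline{\FF}_q$. The stack of $G$-zips $\GZip^\mu$ carries vector bundles $\Vcal_I(\lambda)$, indexed by the characters of a maximal torus. Let $\zeta\colon S\to\GZip^\mu$ be a morphism from a $k$-scheme, subject to Assumption \ref{assume}. The main examples are the special fibers of toroidal compactifications of Hodge-type Shimura varieties at places of good reduction (see \cite[\S2.2]{GK22}). Write $C_S$ (resp. $\Czip$) for the set of $\lambda$ such that $\Vcal_I(\lambda)$ has a nonzero section on $S$ (resp. on $\GZip^\mu$). Write $\langle C\rangle$ for the set of characters with a positive multiple in $C$.

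\begin{conj1}[\cite{GK18,GK22}]
The cones $\langle C_S\rangle$ and $\langle\Czip\rangle$ coincide.
\end{conj1}

Our purpose is a short proof of the following result. It is \cite[Theorem 1]{GK22}, without the hypothesis $p\geq5$ made there in case (a).

\begin{thm1}[Theorem \ref{thm-main}]
Let $\mu$ be minuscule. Conjecture 1 holds if $G$ has the same adjoint group as one of the following:
\begin{enumerate}
\item[\rm(a)] $\GSp(6)$,
\item[\rm(b)] $\GL_4$,
\item[\rm(c)] $\GU(3)$,
\item[\rm(d)] $\GU(4)$, with $\mu$ not of type $(2,2)$.
\end{enumerate}
\end{thm1}

The proof in \cite{GK22} takes place on the flag space $Y$ of $S$, which has strata $Y_w$ indexed by the Weyl group $W$. A section on $\overline{Y}_w$ is divided by Hasse invariants and restricted to smaller strata, until one reaches a curve. The main work, done in the tables of \cite[\S5]{GK22}, is to choose strata, Hasse invariants and inequalities that make this recursion succeed. Koskivirta \cite{K24} later proved Conjecture 1 without such tables for Siegel modular varieties of any genus and for all $p$. His argument uses an embedded Hilbert modular variety, so it covers neither a general $S$ nor the cases (b)--(d).

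We keep the idea of dividing and restricting, but apply it on Bott--Samelson resolutions of the strata, to all boundary divisors at once. No choices are then needed. The induction closes because Frobenius multiplies the length of a cocharacter by $q>1$, which makes a certain quadratic function concave (Lemma \ref{lem-convex}). The outcome is the following vanishing theorem for arbitrary $(G,\mu)$. Here $\theta$ is a twist of the action of Frobenius on cocharacters, defined in \eqref{eq-theta}.

\begin{thm2}[Theorem \ref{thm-van}]
Let $w\in W$ and let $\beta$ be a simple root with $ws_\beta<w$. Let $d$ be an antidominant rational cocharacter such that
\[ \theta d-w^{-1}d\in\QQ_{\geq0}\,\beta^\vee. \]
If $\langle\lambda,d\rangle<0$, then the line bundle of weight $\lambda$ has no nonzero section on any connected component of $\overline{Y}_w$ which meets the smallest stratum $Y_e$.
\end{thm2}

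In each case of Theorem 1 we apply Theorem 2 once, to a stratum of codimension one. This gives the divisibility results of \cite[Theorems 2 and 3]{GK22}, and Theorem 1 follows as in \cite{DK}. Like \cite{GK22}, we also need a known supply of sections on $\GZip^\mu$, due to Koskivirta and Imai--Koskivirta \cite{K19,IK,GIK}. We include its construction in \S\ref{sec-norm}.

The last section is not needed for Theorem 1. It shows that the method is not limited to small rank.

\begin{thm3}[Theorem \ref{thm-rational}]
Conjecture 1 holds if $\mu$ is minuscule and its parabolic $P$ is defined over $\FF_q$.
\end{thm3}

This covers $\GU(4)$ with $\mu$ of type $(2,2)$, which was left open in \cite{GK22}. It also covers the compactified Hodge-type Shimura varieties above at every place of degree one of the reflex field.

\section{Automorphic forms on the stack of $G$-zips}

\subsection{Notation}

We use the conventions of \cite{GK22}. After conjugating $\mu$, there is a Borel pair $(B,T)$ over $\FF_q$ with $\mu\in X_*(T)$ and $B\subset P:=P_-(\mu)$.
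\begin{itemize}
\item The roots of $B$ are the \emph{negative} ones. We write $\Delta$ for the set of simple roots, $U_\alpha$ for the root groups, and $\dot w$ for a representative of $w\in W$.
\item For $K\subset\Delta$, let $P_K\supset B$ be the parabolic of type $K$, with Levi subgroup $L_K\supset T$ and Weyl group $W_K$. The longest elements of $W_K$ and $W$ are $w_{0,K}$ and $w_0$. Define $I$ by $P=P_I$, and put $L=L_I$.
\item The Frobenius endomorphism of $G$ is $\varphi$, and $\sigma$ is the Galois action of Frobenius on the root datum. Thus $\varphi(U_\alpha)=U_{\sigma\alpha}$, and $\varphi\circ\delta=q\sigma(\delta)$ for $\delta\in X_*(T)$.
\item We call $\mu$ minuscule if $\langle\alpha,\mu\rangle\in\{0,1\}$ for all positive roots $\alpha$.
\end{itemize}
Put
\begin{equation}\label{eq-theta}
z=\sigma(w_{0,I})w_0,\qquad J=-w_0\sigma(I),\qquad \theta=qz^{-1}\sigma=q\,w_0\,\sigma\,w_{0,I},
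\end{equation}
where $\theta$ is an endomorphism of $X_*(T)_\QQ$. Fix a positive definite scalar product on $X_*(T)_\QQ$ invariant under $W$ and $\sigma$. Then $|\theta d|=q|d|$ for all $d$. In particular, $\theta-w$ is invertible for every $w\in W$.

\subsection{$G$-zips and flags}\label{sec-zip}

Let $Q=\varphi(P_+(\mu))$, and denote Levi components in $P$ and $Q$ by a bar. The group $E=\{(x,y)\in P\times Q\mid\varphi(\overline x)=\overline y\}$ acts on $G_k$ by $(x,y)\cdot g=xgy^{-1}$, and $\GZip^\mu=[E\backslash G_k]$. Put $I_0=\bigcap_i\sigma^i(I)$, $L_0=L_{I_0}$ and $N_0=\Ru(P_{I_0})$. We use two facts from the classification of orbits \cite[Theorems 7.5, 8.1 and 11.2]{PWZ}.
\begin{itemize}
\item The orbit of $1$ is open. Its stabilizer is a finite group scheme, whose group of $k$-points is $L_0(\FF_q)$, embedded diagonally.
\item There are finitely many orbits. Those of codimension one are the $E\cdot\dot s_\alpha$ with $\alpha\in\Delta\setminus\sigma(I)$.
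\end{itemize}

Let $E'=E\cap(B\times G)$ and $\GF^\mu=[E'\backslash G_k]$. The projection $\pi\colon\GF^\mu\to\GZip^\mu$ has fibers $P/B$. Representations of $P$ (resp. $B$) give vector bundles on $\GZip^\mu$ (resp. $\GF^\mu$), whose sections are the equivariant maps from $G_k$ to the representation. A character $\lambda$ gives a line bundle $\Vf(\lambda)$, and $V_I(\lambda)=\Ind_B^P(\lambda)$ gives $\Vcal_I(\lambda)=\pi_*\Vf(\lambda)$. The space $V_I(\lambda)$ is nonzero exactly when $\lambda$ is $I$-dominant.

By \cite[\S2]{GK19}, the map $g\mapsto g\dot z$ and the homomorphism $E'\to B\times B$, $(x,y)\mapsto(x,\dot z^{-1}y\dot z)$, induce a smooth morphism
\[ \psi\colon\GF^\mu\longrightarrow\Sbt:=[(B\times B)\backslash G_k]. \]
Let $\Fcal_w$ be the preimage of $BwB$. Its closure is irreducible, and it is normal because Schubert varieties are \cite{RR}. The fiber of $\pi$ over $\dot z^{-1}$ is $P/B$, the point $xB$ being represented by $x^{-1}\dot z^{-1}\varphi(\overline x)$. On this fiber we therefore have
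\begin{equation}\label{eq-fiber}
xB\in\Fcal_w\iff x^{-1}\phi(x)\in BwB,\qquad\text{where }\ \phi\colon P\to L_J,\quad x\mapsto\dot z^{-1}\varphi(\overline x)\dot z.
\end{equation}

Let $\gamma\in\Delta$. Choose a character $\chi$ with $m:=\langle\chi,\gamma^\vee\rangle>0$ which is orthogonal to the other simple coroots. Chevalley's formula \cite[Theorem 2.2.1]{GK19} gives, by pullback along $\psi$, a partial Hasse invariant $\Ha_\gamma\in H^0(\GF^\mu,\Vf(\lambda_\gamma))$ with
\begin{equation}\label{eq-Ha}
\operatorname{div}(\Ha_\gamma)=m\,\overline{\Fcal}_{w_0s_\gamma},\qquad\lambda_\gamma=-w_0\chi+q\,w_{0,I}w_0\sigma^{-1}\chi.
\end{equation}
One can take $m=1$ if the derived group of $G$ is simply connected.

\subsection{The zip cone}\label{sec-norm}

The arguments of this subsection come from \cite{K19,IK,GIK} and do not involve $S$. For $\alpha\in\Delta$, put
\[ \delta_\alpha=(1-q\sigma)^{-1}\alpha^\vee=-\sum_{i\geq1}q^{-i}\sigma^{-i}\alpha^\vee. \]
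For nonzero $v\in V_I(\lambda)$, let $\ord_\alpha(v)$ be the minimum of $\langle\nu,\delta_\alpha\rangle$ over the weights $\nu$ occurring in $v$.

\begin{lemma}\label{lem-norm}
Let $v\in V_I(\lambda)$ be nonzero and fixed by $N_0$. If $\sum_{l\in L_0(\FF_q)}\ord_\alpha(lv)\geq0$ for all $\alpha\in\Delta\setminus\sigma(I)$, then $\lambda\in\langle\Czip\rangle$.
\end{lemma}

\begin{proof}
Multiplying functions on $P$, form $v'=(\prod_l lv)^{p^a}$. This is a nonzero vector of $V=V_I(N\lambda)$ for some $N\geq1$. It is fixed by $N_0$ and satisfies $\ord_\alpha(v')\geq0$. For large $a$ it is fixed by the stabilizer of $1$, since the identity component of that group lies in a Frobenius kernel. So there is an equivariant map $F\colon E\cdot1\to V$ with $F(1)=v'$. We must show that $F$ has no pole along $E\cdot\dot s_\alpha$ for $\alpha\in\Delta\setminus\sigma(I)$.

Some power of the endomorphism $\eta\colon x\mapsto\varphi(\overline x)$ of $N_0$ is trivial, as one sees on root groups. Hence any $u\in N_0$ equals $x\eta(x)^{-1}$, with $x=u\,\eta(u)\,\eta^2(u)\cdots\in N_0$. Thus $u\in E\cdot1$ and $F(u)=xv'=v'$. Now let $g(t)\in G$ be the image of
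\[ \begin{pmatrix}t&1\\-1&0\end{pmatrix}=\begin{pmatrix}1&0\\-t^{-1}&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&t^{-1}\\0&1\end{pmatrix} \]
under the homomorphism $\SL_2\to G$ attached to $\alpha$. Choose $r\geq1$ with $\delta=r\delta_\alpha\in X_*(T)$. We have $\alpha^\vee(t^r)=\delta(t)\varphi(\delta(t))^{-1}$, $U_{-\alpha}\subset N_0$ and $U_\alpha\subset\Ru(Q)$. For $t\neq0$ it follows that
\[ g(t^r)\in\delta(t)\,N_0\,\varphi(\delta(t))^{-1}\Ru(Q),\qquad\text{so}\qquad F(g(t^r))=\delta(t)v'. \]
This is regular at $t=0$, because $\ord_\alpha(v')\geq0$.

Suppose $F$ had a pole of order $b>0$ along the closure $D$ of $E\cdot g(0)=E\cdot\dot s_\alpha$. As an invariant section of $V\otimes\Ocal(bD)$, it would be nonzero at one point of this orbit, hence at all of them. Then $F(g(t^r))$ would have a pole at $t=0$, a contradiction.
\end{proof}

Define the lowest weight cone $\Clw$ as the set of $I$-dominant $\lambda$ such that
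\begin{equation}\label{eq-lw}
\sum_{w\in W_{I_0},\ \sigma(w)=w}q^{-\ell(w)}\langle w\,w_{0,I}\lambda,\delta_\alpha\rangle\geq0\qquad\text{for all }\alpha\in\Delta\setminus\sigma(I).
\end{equation}

\begin{corollary}\label{cor-lw}
One has $\Clw\subset\langle\Czip\rangle$.
\end{corollary}

\begin{proof}
Let $v\in V_I(\lambda)$ be a $B$-eigenvector of weight $w_{0,I}\lambda$. Let $B_0=B\cap L_0$, with opposite $B_0^+$. The group $L_0(\FF_q)$ is the disjoint union of the sets $(B_0^+wB_0)(\FF_q)$, for $w$ as in \eqref{eq-lw}, and their cardinalities are proportional to $q^{-\ell(w)}$. For $l\in B_0^+wB_0$, the weights of $lv$ lie in $w\,w_{0,I}\lambda+\NN I_0$. The roots in $I_0$ pair nonnegatively with $\delta_\alpha$, so $\ord_\alpha(lv)\geq\langle w\,w_{0,I}\lambda,\delta_\alpha\rangle$. Apply Lemma \ref{lem-norm}.
\end{proof}

\section{Vanishing on flag strata}

\subsection{Set-up}

Given $\zeta\colon S\to\GZip^\mu$, let $Y=S\times_{\GZip^\mu}\GF^\mu$. Let $Y_w$ and $\overline{Y}_w$ be the preimages of $\Fcal_w$ and $\overline{\Fcal}_w$. We have $H^0(S,\Vcal_I(\lambda))=H^0(Y,\Vf(\lambda))$. From now on we impose the hypotheses of \cite[\S2.2]{GK22}.

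\begin{assumption}\label{assume}\
\begin{enumerate}
\item[\rm(a)] The morphism $\zeta$ is smooth.
\item[\rm(b)] Each connected component of $S$ maps onto $\GZip^\mu$.
\item[\rm(c)] If $\ell(w)=1$, every regular function on $\overline{Y}_w$ is locally constant.
\end{enumerate}
\end{assumption}

Pullback gives $\Czip\subset C_S$. All our statements can be checked on each connected component, so \emph{we assume that $S$ is connected}. Then $S$ and $Y$ are smooth and irreducible. The schemes $\overline{Y}_w$ are normal, but may be disconnected. Fix a $k$-point of $S$ above $\dot z^{-1}$, and let $\Pi\simeq P/B$ be the fiber of $Y$ over it. By \eqref{eq-fiber}, $\Pi$ meets $Y_e$.

\begin{lemma}\label{lem-meet}
If $\overline{\Fcal}_w\to\GZip^\mu$ is dominant, then each connected component $Z$ of $\overline{Y}_w$ meets $\Pi$.
\end{lemma}

\begin{proof}
A dense open substack of $\overline{\Fcal}_w$ is flat over $\GZip^\mu$. It meets the image of the smooth map $Z\to\overline{\Fcal}_w$, so a nonempty open subset of $Z$ is flat over $S$. The proper map $Z\to S$ is therefore surjective.
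\end{proof}

\subsection{A convexity lemma}

Let $\bs=(\beta_1,\dots,\beta_n)$ be a word in the simple roots, with $n\geq1$, and put $s_j=s_{\beta_j}$. A \emph{path} is a sequence $(d_0,\dots,d_n)$ in $X_*(T)_\QQ$ such that
\[ d_j-d_{j-1}\in\QQ\beta_j^\vee\quad(1\leq j\leq n)\qquad\text{and}\qquad d_n=\theta d_0. \]
Paths form a vector space $\Pcal_\bs$. Define linear forms $c_j$ and $u_j$ on it by
\[ d_j=s_jd_{j-1}+c_j\beta_j^\vee,\qquad u_j=(d_j-d_{j-1},\beta_j^\vee). \]
Since $\theta-1$ is invertible, the $u_j$ form a basis of the dual space $\Pcal_\bs^*$. The hyperplane $u_j=0$ is the space of paths for the word with $\beta_j$ omitted. This identification respects $c_i$ and $u_i$ for $i\neq j$.

If $a\beta_j^\vee$ and $b\beta_j^\vee$ are the orthogonal projections of $d_{j-1}$ and $d_j$ to $\QQ\beta_j^\vee$, then $c_j=a+b$ and $u_j=(b-a)|\beta_j^\vee|^2$. Hence $c_ju_j=|d_j|^2-|d_{j-1}|^2$. Summing, we get
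\begin{equation}\label{eq-energy}
\sum_{j=1}^nc_ju_j=(q^2-1)\,|d_0|^2.
\end{equation}
Call $\xi\in\Pcal_\bs^*$ \emph{positive} if it is a combination of $c_1,\dots,c_n,u_1,\dots,u_n$ with nonnegative real coefficients.

\begin{lemma}\label{lem-convex}
Let $n\geq2$ and $\xi\in\Pcal_\bs^*$. Suppose that for every $j$ the restriction of $\xi$ to $u_j=0$ is positive, for the word with $\beta_j$ omitted. Then $\xi$ is positive.
\end{lemma}

\begin{proof}
Extend scalars to $\RR$. For $x\in\RR^n$, write
\[ \xi=\sum_ix_ic_i+\sum_iy_i(x)u_i. \]
The $y_i$ are affine functions of $x$. Let $d(x)$ be the path on which $u_i=x_i$ for all $i$. Evaluating at $d(x)$ and using \eqref{eq-energy}, we find
\[ H(x):=\sum_ix_iy_i(x)=\xi(d(x))-(q^2-1)\,|d_0(x)|^2. \]
Thus $H$ is concave. By hypothesis there are points $x^{(j)}\in\RR_{\geq0}^n$ with $x^{(j)}_j=0$ and $y_i(x^{(j)})\geq0$ for $i\neq j$. We have $H\geq0$ at these points, hence on their convex hull $\Omega$.

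Choose $x\in\Omega$ maximizing $\rho=\min_iy_i(x)$. If $\rho\geq0$ we are done, so suppose $\rho<0$. If $y_j(x)>\rho$ for some $j$, a small move from $x$ towards $x^{(j)}$ makes every $y_i$ larger than $\rho$. This is impossible, so all the $y_i(x)$ equal $\rho$. Then $0\leq H(x)=\rho\sum_ix_i$ forces $x=0$. As $x$ is a convex combination of the nonnegative vectors $x^{(j)}$, it equals one of them. For that $j$ and any $i\neq j$, we get $\rho=y_i(x^{(j)})\geq0$, a contradiction.
\end{proof}

\subsection{Bott--Samelson spaces}

We pull back the classical construction of \cite{Dem} to $Y$. Let $B^{n+1}$ act on $P_{\{\beta_1\}}\times\dots\times P_{\{\beta_n\}}$ by $p_j\mapsto b_{j-1}p_jb_j^{-1}$, and let $\Sbt_\bs$ be the quotient stack. Multiplication gives a projective morphism $\Sbt_\bs\to\Sbt$. Put $Y_\bs=Y\times_{\Sbt}\Sbt_\bs$. Since $Y\to\Sbt$ is smooth, we have the following.
\begin{itemize}
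\item The scheme $Y_\bs$ is smooth. The conditions $p_j\in B$ define smooth divisors $D_j$ which meet transversally, and $D_1\cap\dots\cap D_n=Y_e$.
\item The divisor $D_j$ is the space attached to the word with $\beta_j$ omitted.
\item If $w=s_1\cdots s_n$ is reduced, then $Y_\bs$ maps to $\overline{Y}_w$, and $Y_\bs\setminus\bigcup D_j$ maps isomorphically to $Y_w$. If $n=1$, then $Y_\bs=\overline{Y}_{s_1}$.
\end{itemize}

For $0\leq j\leq n$, the character $\lambda(b_j)$ of $B^{n+1}$ gives a line bundle $\Lcal_j(\lambda)$ on $Y_\bs$. Note that $\Lcal_0(\lambda)$ is the pullback of $\Vf(\lambda)$. Define $\kappa_j\in X_*(T)\otimes\Pic(Y_\bs)_\QQ$ by $\langle\lambda,\kappa_j\rangle=[\Lcal_j(\lambda)]$. Then
\begin{equation}\label{eq-Pic}
\kappa_j=s_j\kappa_{j-1}+\beta_j^\vee\otimes[D_j],\qquad\kappa_n=\theta\kappa_0.
\end{equation}
Indeed, the function $b\dot s_jb'\mapsto(s_j\lambda)(b)^{-1}\lambda(b')^{-1}$ of $p_j$ is a rational section of $\Lcal_j(\lambda)\otimes\Lcal_{j-1}(s_j\lambda)^{-1}$. On $\SL_2$ it is the upper right entry raised to the power $\langle\lambda,\beta_j^\vee\rangle$, so its divisor is $\langle\lambda,\beta_j^\vee\rangle D_j$. The second relation holds because the image in $B\times B$ of an element of $E'$ has torus components $t$ and $\dot z^{-1}\varphi(t)\dot z$.

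By \eqref{eq-Pic}, the sequence $\kappa=(\kappa_0,\dots,\kappa_n)$ lies in $\Pcal_\bs\otimes\Pic(Y_\bs)_\QQ$. So each $\xi\in\Pcal_\bs^*$ has a class $[\xi]:=\xi(\kappa)\in\Pic(Y_\bs)_\QQ$. The class of $c_j$ is $[D_j]$, and the class of the form $\langle\lambda,d_0\rangle$ is $[\Lcal_0(\lambda)]$. Restricting $[\xi]$ to $D_j$ corresponds to restricting $\xi$ to $u_j=0$.

\begin{proposition}\label{prop-eff}
Let $X$ be a connected component of $Y_\bs$ which meets $Y_e$, and let $\xi\in\Pcal_\bs^*$. If $[\xi]|_X$ is the class of an effective $\QQ$-divisor $A$, then $\xi$ is positive.
\end{proposition}

\begin{proof}
We use induction on $n$. As the $D_j$ may be disconnected, we prove the result under a weaker hypothesis:
\begin{itemize}
\item[$(*)$] $A$ is effective on $X\setminus\bigcup D_j$ and on a neighborhood of $X\cap Y_e$.
\end{itemize}

Let $n=1$. Then $D_1=Y_e$, so $A$ is effective. We have $c_1\neq0$ because $\theta-s_1$ is invertible, hence $\xi=mc_1$ with $m\in\QQ$. If $m<0$, then $A-mD_1$ is a nonzero effective $\QQ$-divisor on $X$ with trivial class. A multiple of it is the divisor of a nonconstant regular function, contrary to Assumption \ref{assume}(c).

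Let $n\geq2$. Among the components of $X\cap D_j$ which meet $Y_e$, choose one, $X_j$, along which $A$ has the least multiplicity $m_j\geq0$. Put
\[ A'=A-\sum_jm_jD_j,\qquad\xi'=\xi-\sum_jm_jc_j. \]
Then $A'$ satisfies $(*)$, and its support contains no $X_j$. The restriction $A'|_{X_j}$ satisfies $(*)$ for the shorter word, since $X_j$ is disjoint from the other components of $D_j$. By induction, $\xi'$ is positive on each hyperplane $u_j=0$. By Lemma \ref{lem-convex}, $\xi'$ is positive, and hence so is $\xi$.
\end{proof}

\begin{theorem}\label{thm-van}
Let $w\in W$ and $\beta\in\Delta$ with $ws_\beta<w$. Let $d\in X_*(T)_\QQ$ be antidominant, with $\theta d-w^{-1}d\in\QQ_{\geq0}\beta^\vee$. Let $Z$ be a connected component of $\overline{Y}_w$ which meets $Y_e$. If $H^0(Z,\Vf(\lambda))\neq0$, then $\langle\lambda,d\rangle\geq0$.
\end{theorem}

\begin{proof}
Choose a reduced word $\bs$ for $w$ with $\beta_n=\beta$. Let $X$ be the component of $Y_\bs$ through a point of $Z\cap Y_e$. It dominates the integral scheme $Z$, so $\Lcal_0(\lambda)$ has a nonzero section on $X$. By Proposition \ref{prop-eff}, the form $\langle\lambda,d_0\rangle$ is positive.

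Evaluate it on the path given by $d_j=s_j\cdots s_1d$ for $0\leq j<n$ and $d_n=\theta d$. Here $c_j=0$ for $j<n$, and $c_n\geq0$ by hypothesis. Moreover
\[ u_j/|\beta_j^\vee|^2=c_j-\langle\beta_j,d_{j-1}\rangle=c_j-\langle s_1\cdots s_{j-1}\beta_j,d\rangle\geq0, \]
because $s_1\cdots s_{j-1}\beta_j$ is a positive root. Hence $\langle\lambda,d\rangle\geq0$.
\end{proof}

\section{Groups of type $C_3$, $A_2$ and $A_3$}

\subsection{Group theory}

Let $(G,\mu)$ be as in Theorem 1. If $\mu$ is central, condition \eqref{eq-lw} is empty. Then $C_S\subset\Clw$, and Corollary \ref{cor-lw} proves the theorem. We assume that $\mu$ is not central.

The computations below depend only on the based root system, on $\sigma$ and on $I$. They therefore apply to all groups with the given adjoint group. The automorphism $-w_0$ commutes with $\sigma$ and exchanges the types $(r,s)$ and $(s,r)$, so five cases remain.

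We use the usual coordinates on the span of the coroots. The simple roots are $\alpha_i=e_i-e_{i+1}$, except that $\alpha_3=2e_3$ in type $C_3$. We have $\sigma=1$ in the first three cases and $\sigma=-w_0$ in the last two. In each case we choose $\gamma\in\Delta$ and an antidominant $d$, and we put $w=w_0s_\gamma$.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Case & $\theta(x)$ & $\gamma$ & $d$ & $\theta d-w^{-1}d$\\
\hline
$\GSp(6)$ & $-q(x_3,x_2,x_1)$ & $\alpha_1$ & $(-q^2,-q,-1)$ & $(q^3-1)\alpha_3^\vee$\\
$\GL_4$, $(3,1)$ & $q(x_4,x_1,x_2,x_3)$ & $\alpha_3$ & $(-q^2,-q,-1,q^2+q+1)$ & $(q^3-1)\alpha_1^\vee$\\
$\GL_4$, $(2,2)$ & $q(x_3,x_4,x_1,x_2)$ & $\alpha_1$ & $(-q,-1,0,q+1)$ & $(q^2-1)\alpha_2^\vee$\\
$\GU(3)$, $(2,1)$ & $-q(x_2,x_1,x_3)$ & $\alpha_1$ & $(-1,0,1)$ & $(q-1)\alpha_2^\vee$\\
$\GU(4)$, $(3,1)$ & $-q(x_3,x_2,x_1,x_4)$ & $\alpha_1$ & $(1-q,-1,0,q)$ & $(q^2-q+1)\alpha_3^\vee$\\
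\hline
\end{tabular}
\end{center}

Since $ws_\beta<w$ for every simple root $\beta\neq\gamma$, the pair $(w,d)$ satisfies the hypothesis of Theorem \ref{thm-van}.

Write $\lambda=(a_1,\dots,a_n)$, where $n$ is $3$ or $4$. In type $A$, put $\overline a_i=a_i-a_n$. Formulas \eqref{eq-Ha} and \eqref{eq-lw} give the second table.

\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Case & $\lambda_\gamma/m$ & $-\langle\lambda,d\rangle$ & Inequality defining $\Clw$\\
\hline
$\GSp(6)$ & $(1,0,-q)$ & $q^2a_1+qa_2+a_3$ & $q^2a_1+qa_2+a_3\leq0$\\
$\GL_4$, $(3,1)$ & $(1,0,-q,0)$ & $q^2\overline a_1+q\overline a_2+\overline a_3$ & $q^2\overline a_1+q\overline a_2+\overline a_3\leq0$\\
$\GL_4$, $(2,2)$ & $(0,0,q,-1)$ & $q\overline a_1+\overline a_2$ & $q\overline a_1+\overline a_2-\overline a_3\leq0$\\
$\GU(3)$, $(2,1)$ & $(0,-q,-1)$ & $\overline a_1$ & $(q-1)\overline a_1+\overline a_2\leq0$\\
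$\GU(4)$, $(3,1)$ & $(0,0,-q,-1)$ & $(q-1)\overline a_1+\overline a_2$ & $(q-1)\overline a_1+\overline a_3\leq0$\\
\hline
\end{tabular}
\end{center}

For the last column, note that only one root $\alpha$ occurs in \eqref{eq-lw}. In the split cases, $I_0=I$ and $-\delta_\alpha$ is a positive multiple of $\alpha^\vee$. One uses that the sum of $q^{-\ell(v)}v^{-1}e_r$ over $v\in\mathfrak{S}_r$ is a positive multiple of $e_r+q^{-1}e_{r-1}+\dots+q^{1-r}e_1$, and similarly for $e_{r+1}$ in the second block. In the unitary cases, $\alpha=\alpha_1$ and $-\delta_\alpha$ is a positive multiple of $\alpha_1^\vee+q\alpha_{n-1}^\vee$. We have $I_0=\emptyset$ for $n=3$ and $I_0=\{\alpha_2\}$ for $n=4$, so the inequalities are
\[ a_2-a_1+q\overline a_1\leq0\qquad\text{and}\qquad(a_3-a_2+q\overline a_1)+q^{-1}(a_3-a_1+q\overline a_2)\leq0. \]

In the last three cases, $I$-dominance gives $\overline a_3\geq0$, $\overline a_2\leq\overline a_1$ and $\overline a_3\leq\overline a_2$ respectively. So in all five cases
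\begin{equation}\label{eq-incl}
\lambda\ \text{is $I$-dominant and}\ \langle\lambda,d\rangle\geq0\quad\Longrightarrow\quad\lambda\in\Clw.
\end{equation}

\subsection{Divisibility}

\begin{lemma}\label{lem-conn}
In the five cases, the divisor $\overline{Y}_w$ is connected, hence irreducible.
\end{lemma}

\begin{proof}
As $\lambda_\gamma$ is not a character of $L$, the section $\Ha_\gamma$ has a zero on each fiber of $\pi$. By Lemma \ref{lem-meet}, it suffices to show that $\Pi\cap\overline{Y}_w$ is connected. For $\GL_4$ and type $(3,1)$, this is the zero locus of a section of an ample line bundle on the threefold $\Pi$, so it is connected \cite[III.7.9]{Har}.

In the other cases $J=I$, so $\Pi\subset\overline{Y}_{w_{0,I}}$ by \eqref{eq-fiber}. The element $w_0w_{0,I}$ makes the highest root negative, so it involves every simple reflection. Thus $s_\gamma\leq w_0w_{0,I}$, that is, $w_{0,I}\leq w$. Hence $\Pi\subset\overline{Y}_w$.
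\end{proof}

\begin{theorem}\label{thm-div}
In the five cases, let $f\in H^0(Y,\Vf(\lambda))$ with $\langle\lambda,d\rangle<0$. Then $f$ vanishes on $\overline{Y}_w$. In particular, $f$ is divisible by any partial Hasse invariant $\Ha_\gamma$ of multiplicity one.
\end{theorem}

\begin{proof}
By Lemma \ref{lem-conn}, we may take $Z=\overline{Y}_w$ in Theorem \ref{thm-van}.
\end{proof}

\begin{rmk}
One has $\langle\lambda_\gamma,d\rangle<0$, so the region of divisibility is a neighborhood of $\lambda_\gamma$. Outside type $(2,2)$, it is the region found in \cite{GK22}, from which we read off $d$. In type $(2,2)$, the symmetry $-w_0$ gives the theorem also for $\gamma=\alpha_3$ and $d=(-q-1,0,1,q)$. This recovers \cite[Theorems 2 and 3]{GK22}, for all $p$.
\end{rmk}

\subsection{Main theorem}

\begin{theorem}\label{thm-main}
In the five cases, $\langle C_S\rangle=\langle\Czip\rangle=\langle\Clw+\NN\lambda_\gamma\rangle$. Hence Theorem 1 holds.
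\end{theorem}

\begin{proof}
Let $f\in H^0(Y,\Vf(\lambda))$ be nonzero, of order $r$ along $\overline{Y}_w$. With $m$ as in \eqref{eq-Ha}, the section $f^m/\Ha_\gamma^r$ is regular on $Y$ and does not vanish identically on $\overline{Y}_w$. Its weight $\lambda'=m\lambda-r\lambda_\gamma$ is therefore $I$-dominant, and $\langle\lambda',d\rangle\geq0$ by Theorem \ref{thm-div}. By \eqref{eq-incl}, $\lambda'\in\Clw$. Using Corollary \ref{cor-lw}, we conclude that
\[ \langle C_S\rangle\subset\langle\Clw+\NN\lambda_\gamma\rangle\subset\langle\Czip\rangle\subset\langle C_S\rangle.\qedhere \]
\end{proof}

\section{Groups of arbitrary rank}

We now apply Theorem \ref{thm-van} to $w=z$. Weights of sections on $\overline{Y}_z$ were determined in \cite{GK22b} for $\GL_n$ and type $(n-1,1)$, and in \cite{K23} for Siegel modular varieties. The plan of bounding the weights that occur in the values of a form on the ordinary locus, and taking a norm under $L(\FF_q)$, is close to that of \cite{K24}.

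\subsection{Connected components}

The following substitute for Lemma \ref{lem-conn} holds for any $(G,\mu)$.

\begin{lemma}\label{lem-comp}
For every $w\in W$, each connected component $C$ of $\Pi\cap\overline{Y}_w$ meets $Y_e$.
\end{lemma}

\begin{proof}
Take $v$ of minimal length with $C\cap Y_v\neq\emptyset$, and suppose $v\neq e$. The set $C\cap Y_v=C\cap\overline{Y}_v$ is projective. On $Y_v$, \eqref{eq-Pic} gives $(\theta-v^{-1})\kappa_0=0$, so all the $\Vf(\lambda)$ are torsion there. Some of them are ample on $\Pi$, so $C\cap Y_v$ is finite. Hence $\Pi\cap Y_v$ has an isolated point $xB$.

The map $\tau=z^{-1}\sigma$ restricts to a bijection $I\to J$, and $\phi(U_\alpha)=U_{\tau\alpha}$ for the roots $\alpha$ of $L$. Let $K$ be the largest subset of $I$ with $\tau K=K$. Put $N=\Ru(P_K)$. For $\gamma\in\Delta\setminus K$, put
\[ N_\gamma=N\cap L_{K\cup\{\gamma\}}\simeq N/\Ru(P_{K\cup\{\gamma\}}). \]
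Such a $\gamma$ belongs to a chain of distinct roots $\gamma_i=\tau^i\gamma_0\in\Delta\setminus K$, $0\leq i\leq r$, where $\gamma_0\notin J$ and $\gamma_r$ is the first term outside $I$. Then $N_{\gamma_0}\subset\Ru(P_J)$, $\phi(N_{\gamma_i})=N_{\gamma_{i+1}}$ for $i<r$, and $\phi(N_{\gamma_r})=1$. For $u\in N_{\gamma_0}$, the element $h=u\,\phi(u)\cdots\phi^r(u)$ of $N$ satisfies $\phi(h)=u^{-1}h$. Therefore
\[ (hx)^{-1}\phi(hx)=x^{-1}(h^{-1}u^{-1}h)\phi(x)\in x^{-1}\phi(x)\Ru(P_J). \]
By \eqref{eq-fiber}, $hxB\in Y_v$. As $N_{\gamma_0}$ is connected and $xB$ is isolated, $hxB=xB$. So the stabilizer of $xB$ in $N$ maps onto the quotient $N_\gamma$, for every $\gamma\in\Delta\setminus K$.

Write $xB=g\dot yB$ with $g\in P_K$ and $y$ minimal in $W_Ky$. Conjugating by $g$, we see that $N\cap\dot yB\dot y^{-1}$ also maps onto each $N_\gamma$. This group is generated by root groups, so it contains $U_{-\gamma}$. Thus $y^{-1}\gamma>0$ for $\gamma\in\Delta\setminus K$. The same holds for $\gamma\in K$ by minimality, so $y=e$.

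We may therefore take $x\in L_K$. The map $\phi$ is an endomorphism of $L_K$ with zero differential, so $l\mapsto l^{-1}\phi(l)$ is \'etale on $L_K$. By \eqref{eq-fiber}, $v\in W_K$, and the Deligne--Lusztig variety $Y_v\cap(P_K/B)$ has pure dimension $\ell(v)>0$. This contradicts the fact that $xB$ is isolated.
\end{proof}

\subsection{The case when $P$ is defined over $\FF_q$}

\begin{theorem}\label{thm-rational}
If $\mu$ is minuscule and $\sigma(I)=I$, then $\langle C_S\rangle=\langle\Czip\rangle$.
\end{theorem}

\begin{proof}
View a nonzero section of $\Vcal_I(\lambda)$ as an $E$-equivariant map $f\colon\widetilde S\to V_I(\lambda)$, where $\widetilde S=S\times_{\GZip^\mu}G_k$. The preimage of the open orbit is dense, so $f$ takes a nonzero value $v$ on the fiber $\widetilde S_1$ over $1\in G$. It then takes all the values $lv$, $l\in L(\FF_q)$, on $\widetilde S_1$. Here $L_0=L$, and $N_0=\Ru(P)$ acts trivially on $V_I(\lambda)$. By Lemma \ref{lem-norm}, it suffices to show that $\ord_\alpha(lv)\geq0$ for all $l$ and all $\alpha\in\Delta\setminus I$.

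The root $w_{0,I}\alpha$ is dominant. Indeed, it is $I$-dominant because $\alpha$ is $I$-antidominant. If it paired negatively with $\gamma^\vee$ for some $\gamma\in\Delta\setminus I$, then $\gamma+w_{0,I}\alpha$ would be a root with pairing $2$ against $\mu$. Since $\sigma$ commutes with $w_{0,I}$, it follows that $d=w_{0,I}\delta_\alpha$ is antidominant. For the simple root $\beta=-w_0\alpha$ we have
\[ \theta d-z^{-1}d=w_0(q\sigma-1)\delta_\alpha=\beta^\vee,\qquad z\beta=-w_{0,I}\alpha<0. \]
The stratum $\Fcal_z$ contains the point $1$, so it dominates $\GZip^\mu$. By Lemmas \ref{lem-meet} and \ref{lem-comp}, every connected component of $\overline{Y}_z$ meets $Y_e$. Theorem \ref{thm-van} now shows that $H^0(\overline{Y}_z,\Vf(\nu))=0$ whenever $\langle\nu,d\rangle<0$.

Let $V'\subset V_I(\lambda)$ be the sum of the weight spaces with $\langle\nu,d\rangle\geq0$. It is $B$-stable, because $d$ is antidominant. The bundle on $\overline{Y}_z$ attached to $V_I(\lambda)/V'$ is a successive extension of line bundles $\Vf(\nu)$ with $\langle\nu,d\rangle<0$, so it has no nonzero section. Hence $f(\widetilde S_1)\subset V'$. Choosing $\dot w_{0,I}\in L(\FF_q)$, we get $\dot w_{0,I}lv\in V'$ for all $l\in L(\FF_q)$. This says that $\ord_\alpha(lv)\geq0$.
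\end{proof}

\end{document}
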